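\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ptw}{\mathbb{P}^2}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\hc}{\mathcal{H}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}

\title[Diassociative loops and $3$-nets.]{Diassociative loops realized by $3$-nets in $\Ptw$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a diassociative loop of order $n$ realized by a $3$-net in $\Ptw$, in characteristic zero or greater than $n$, is a group.
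\end{abstract}

\maketitle

\section*{Introduction.}

A $3$-net is an arrangement of three families of lines in $\Ptw$ whose triple points reproduce the multiplication table of a finite loop. Nets are the basic examples of pencils of plane curves with three completely reducible members, and they produce components of resonance varieties (\cite{FY}). A loop is \emph{diassociative} if any two of its elements generate a group. Moufang loops and Steiner loops are the main examples. The problem treated here is due to Korchm\'aros and Nagy \cite{KN}: \emph{can a $3$-net realize a diassociative loop which is not a group?} As in \cite{KN}, the ground field $k$ is algebraically closed, and its characteristic is zero or larger than the order of the loop.

The answer is not clear in advance. The realizable groups are few. Cubic curves give the abelian groups with two generators (\cite{Y}), the dihedral groups occur (\cite{PY}), and so does the quaternion group $Q_8$ (\cite{U}). Korchm\'aros, Nagy and Pace \cite{KNP} proved that there are no others, except possibly $\Alt_4$, $\Sym_4$ and $\Alt_5$. On the other hand there are complex nets of orders five and six which realize no group (\cite{St}, \cite{U}), so realizability alone does not imply associativity.

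The classification of \cite{KNP} applies to every subloop with two generators of a diassociative loop. In this way Korchm\'aros and Nagy obtained strong restrictions on a non-associative example. For instance, if it is commutative, its exponent is $2$ or $3$. The difficulty comes from elements of small order. A subgroup of order two does not single out a cubic, and every Steiner triple system gives a loop in which all subloops with two generators are realizable.

We get around this by residuation. To a subloop $H$ containing a subloop $N$ of half its order we attach a suitably normalized equation $w_H$ of the lines, in one family, that belong to $H$ and not to $N$. When three such subloops fit together like the three subgroups of order two of a four-group, the sum of their equations depends only on $N$ (Section \ref{S:res}). In most of the remaining loops these linear relations force two distinct lines to coincide. Exponent three is treated separately, with projectivities. We obtain:

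\begin{theorem}\label{Thm}
Let $G$ be a diassociative loop of order $n$, realized by a $3$-net in $\Ptw_k$, where $k$ has characteristic $0$ or $p>n$. Then $G$ is a group. More precisely, one of the following occurs:
\begin{enumerate}
\item $G$ is cyclic or a product of two cyclic groups;
\item $G$ is dihedral;
\item $G\simeq Q_8$.
\end{enumerate}
In particular no non-associative Moufang loop and no Steiner loop of order greater than four is realized in these characteristics.
\end{theorem}

The proof requires that $\Alt_4$ be excluded. In characteristic zero this was done by computer in \cite{NP}. Since we also need positive characteristic, we give a direct argument in Section \ref{S:alt}. The relations among the $w_H$ do not depend on diassociativity, and Section \ref{S:quot} gives two consequences for arbitrary nets. The classification of all $3$-nets remains open.

\section{General facts and a result of Korchm\'aros, Nagy and Pace for groups.}\label{S:gen}

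A \emph{loop} is a set with a multiplication having a unit $1$, in which all left and right multiplications are bijective. All our loops are finite. We write $\gen{x,y,\dots}$ for the subloop generated by $x,y,\dots$. If $H$ is a proper subloop of $L$ and $y\in L\setminus H$, then $Hy\cap H=\emptyset$. Hence
\begin{equation}\label{half}
|L|\geq 2|H|.
\end{equation}
It is convenient to replace the lines of a net by points of the dual plane.

\begin{definition}
A \emph{realization} of a loop $G$ consists of $3|G|$ distinct points $a_x,b_x,c_x\in\Ptw$ ($x\in G$) such that $a_x,b_y,c_z$ are collinear if and only if $z=xy$. The three sets $\{a_x\}$, $\{b_x\}$, $\{c_x\}$ form a \emph{(dual) net} of order $|G|$. The lines $a_xb_y$ are the \emph{net lines}.
\end{definition}

A net line contains exactly one point of each of the three sets, so there are $|G|^2$ net lines. Restricting the indices to a subloop $H$ gives a realization of $H$, the \emph{net of $H$}. We say that $H$ \emph{lies on} a curve if all the points of its net do.

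From now on $G$ is a realized loop of order $n$, and $k$ has characteristic $0$ or $p>n$.

The next lemma is essentially known (\cite{Y}, \cite[Section 4]{KNP}). We include a proof that covers all singular cubics at once.

\begin{lemma}\label{cubic}
Let $H$ be a subloop of order $m\geq4$ which lies on a cubic $\Gamma$.
\begin{enumerate}
\item $\Gamma$ is the only cubic on which $H$ lies. It is reduced, and it is smooth at the points of the net of $H$.
\item The map $\varphi(x)=[a_x]-[a_1]\in\Pic\Gamma$ is injective on the set of all $x\in G$ such that $a_x$ is a smooth point of $\Gamma$.
\item For $x,y\in H$ we have $\varphi(xy)=\varphi(x)+\varphi(y)$ and $[b_x]-[b_1]=\varphi(x)$. In particular $H$ is an abelian group.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that a net line $\ell$ of $H$ is a component of $\Gamma$. There are $m^2-1-3(m-1)\geq6$ net lines of $H$ which contain none of the three net points of $\ell$. Each of them has three points on the residual conic, so it is a component of that conic. This is absurd.

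Thus every net line of $H$ cuts on $\Gamma$ three distinct simple points. These points are smooth, and $\Gamma$ has no multiple component. If $H$ lay on a second cubic, the two cubics would cut the same divisor on $\ell$. Some member of their pencil would then contain $\ell$, which we have just excluded.

(2) We have $\omega_\Gamma\simeq\oc_\Gamma$ and $H^0(\oc_\Gamma)=k$. For a smooth point $P$, Riemann--Roch gives $h^0(\oc_\Gamma(P))=1+h^0(\oc_\Gamma(-P))=1$. So the class $[P]$ determines $P$.

(3) Let $\eta$ be the class of a line. For $x,y\in H$ we have
\[
[a_x]+[b_y]+[c_{xy}]=\eta.
\]
Taking $y=1$ gives $[c_x]-[c_1]=-\varphi(x)$. Taking $x=1$ then gives $[b_y]-[b_1]=\varphi(y)$. The general relation now reads $\varphi(x)+\varphi(y)-\varphi(xy)=0$.
\end{proof}

\begin{remark}\label{torsion}
For a reduced plane cubic, $\Pic^0\Gamma$ is an elliptic curve if $\Gamma$ is smooth, and is $k^*$ or $k$ otherwise. It contains the torsion of $\Pic\Gamma$. So for $1\leq e\leq n$ the $e$-torsion of $\Pic\Gamma$ is $(\bZ/e)^2$ if $\Gamma$ is smooth, and is cyclic if $\Gamma$ is singular. In particular, if the group $H$ of Lemma \ref{cubic} is not cyclic, then $\Gamma$ is smooth.
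\end{remark}

For groups we will use the following classification.

\begin{theorem}[Korchm\'aros--Nagy--Pace, {\cite[Theorem 1.1]{KNP}}]\label{KNP}
Let $H$ be a group of order $m\geq4$, realized over an algebraically closed field of characteristic $0$ or $p>m$. Then one of the following holds:
\begin{enumerate}
\item $H$ is cyclic or a product of two cyclic groups, and lies on a cubic;
\item $H$ is dihedral, and its net is of tetrahedron type;
\item $H$ is isomorphic to $Q_8$, $\Alt_4$, $\Sym_4$ or $\Alt_5$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{tetra}
A net is \emph{triangular} if its three sets lie on the three sides of a triangle, one set on each side. Such a net realizes a cyclic group. A net of tetrahedron type is made of four triangular subnets of half its order (\cite[Section 4]{KNP}). The one that contains $a_1,b_1,c_1$ is the net of a cyclic subgroup of index two. So \emph{the rotation subgroup of a realized non-abelian dihedral group has a triangular net}. This is all we need from case (2).
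\end{remark}

\section{Residual curves.}\label{S:res}

We represent the points of the net by non-zero linear forms on the dual plane, denoted by the same letters. Each net line is then a point of the dual plane, at which three of these forms vanish.

\begin{notations}\label{norm}
Choose a non-zero vector $o$ at which $a_1,b_1,c_1$ vanish. No other form of the net vanishes at $o$, so we may scale the forms in such a way that
\[
c_1=a_1+b_1,\qquad a_x(o)=b_x(o)=c_x(o)=1\quad(x\neq1).
\]
For a subloop $H$ set $A_H=\prod_{x\in H}a_x$, $B_H=\prod_{x\in H}b_x$ and $C_H=\prod_{x\in H}c_x$.
\end{notations}

It is well known that these three curves belong to a pencil (\cite{Y}, \cite{FY}). Our normalization makes the coefficients independent of $H$.

\begin{lemma}\label{pencil}
For every subloop $H$ we have $C_H=A_H+B_H$.
\end{lemma}

\begin{proof}
The curves $A_H=0$ and $B_H=0$ have no common component and meet in $|H|^2$ distinct points. So their intersection is reduced. The form $C_H$ vanishes on this complete intersection, and by Noether's theorem $C_H=\lambda A_H+\mu B_H$ with $\lambda,\mu\in k$. The differentials of $A_H,B_H,C_H$ at $o$ are $a_1,b_1,c_1$. Hence $\lambda=\mu=1$.
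\end{proof}

\begin{definition}
Let $N$ be a subloop of $G$. A \emph{double} of $N$ is a subloop $H\supset N$ with $|H|=2|N|$. Two distinct doubles $H,H'$ of $N$ are \emph{compatible} if there is a third double $H''$ such that $H\cup H'\cup H''$ is a subloop.
\end{definition}

By \eqref{half}, two distinct doubles of $N$ meet exactly in $N$. So the subloop $H\cup H'\cup H''$ has order $4|N|$. Again by \eqref{half}, it is generated by any two of the three doubles. In particular $H''$ is determined by $H$ and $H'$.

\begin{lemma}\label{w}
Let $H$ be a double of $N$. There are $h\in k^*$ and a form $w_H$ of degree $|N|$, both unique, such that
\[
\frac{A_H}{A_N}=h(w_H+B_N),\qquad
\frac{B_H}{B_N}=h(w_H-A_N),\qquad
\frac{C_H}{C_N}=h\,w_H.
\]
Distinct doubles of $N$ have distinct forms $w_H$.
\end{lemma}

\begin{proof}
Call the three quotients $\alpha,\beta,\gamma$. They are forms of degree $|N|$. Lemma \ref{pencil}, applied to $N$ and $H$, gives $A_N\alpha+B_N\beta=(A_N+B_N)\gamma$, that is,
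\[
A_N(\alpha-\gamma)=B_N(\gamma-\beta).
\]
The forms $A_N$ and $B_N$ are coprime of degree $|N|$. So $\alpha-\gamma=hB_N$ and $\gamma-\beta=hA_N$ for a unique constant $h$. Since $\alpha$ and $\gamma$ have different linear factors, $h\neq0$. Put $w_H=\gamma/h$. Its linear factors are the $c_x$ with $x\in H\setminus N$, so it determines $H$.
\end{proof}

\begin{lemma}\label{sum}
If $H_1,H_2,H_3$ are distinct doubles of $N$ whose union is a subloop, then
\[
w_{H_1}+w_{H_2}+w_{H_3}=A_N-B_N.
\]
\end{lemma}

\begin{proof}
Write $A=A_N$, $B=B_N$ and $w_i=w_{H_i}$. The union is partitioned into $N$ and the three sets $H_i\setminus N$. Apply Lemma \ref{pencil} to it, and divide by the product of the three constants of Lemma \ref{w}:
\[
A\prod_{i=1}^3(w_i+B)+B\prod_{i=1}^3(w_i-A)=(A+B)w_1w_2w_3.
\]
The terms of degree two and three in the $w_i$ cancel. What is left is
\[
AB(A+B)(w_1+w_2+w_3+B-A)=0.\qedhere
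\]
\end{proof}

Adding these relations gives our main tool.

\begin{proposition}\label{unique}
Let $N\subset D$ be subloops of $G$, and let $\hc$ be the set of doubles of $N$ which are not contained in $D$. Assume $\hc\neq\emptyset$. Then at most one double of $N$ contained in $D$ is compatible with every member of $\hc$.
\end{proposition}

\begin{proof}
Let $H\subset D$ be such a double. For $H'\in\hc$, let $H''$ be the third double determined by $H$ and $H'$. It is not contained in $D$, because $H$ and $H''$ generate a subloop containing $H'$. So $H'\mapsto H''$ is an involution of $\hc$ without fixed points, and it splits $\hc$ into $s=|\hc|/2$ pairs.

Summing the relation of Lemma \ref{sum} over these pairs, we get
\[
s\,w_H+\sum_{H'\in\hc}w_{H'}=s(A_N-B_N).
\]
Since $0<s<n$, the integer $s$ is invertible in $k$. So $w_H$ is determined by $N$ and $D$, and by Lemma \ref{w} the same is true of $H$.
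\end{proof}

\begin{corollary}\label{invol}
Assume that $G$ is diassociative. Let $D$ be a proper subloop such that every element of $G\setminus D$ has order two. Then $D$ contains at most one element of order two.
\end{corollary}

\begin{proof}
Take $N=\{1\}$, whose doubles are the subgroups of order two. Let $z\in D$ have order two, and let $y\notin D$. Then $yz\notin D$, so $y$, $z$ and $yz$ all have order two. Hence $\gen{y,z}$ is a four-group, and $\gen z$ is compatible with $\gen y$. Now apply Proposition \ref{unique}.
\end{proof}

\section{The alternating group.}\label{S:alt}

Lemma \ref{sum} provides coordinates for the net of a four-group.

\begin{lemma}\label{klein}
In a realization of the four-group, the points $a_x$ can be represented by vectors $p_1,p_2,p_3,p_4$ with the following property. The vectors $\pm p_1\pm p_2\pm p_3\pm p_4$ with an even number of minus signs represent the four points $b_x$. Those with an odd number represent the four points $c_x$.
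\end{lemma}

\begin{proof}
Let $w_2,w_3,w_4$ be the linear forms attached to the three doubles of $\{1\}$. By Lemma \ref{w}, the points of the corresponding elements of order two are represented by $w_i+b_1$, $w_i-a_1$ and $w_i$. Put $p_1=-a_1$ and $p_i=w_i+b_1$ for $i=2,3,4$. Lemma \ref{sum} gives $p_2+p_3+p_4=a_1+2b_1$. Therefore
\begin{align*}
p_1+p_2+p_3+p_4&=2b_1, & p_1+p_2-p_3-p_4&=2(w_2-a_1),\\
-p_1+p_2+p_3+p_4&=2c_1, & -p_1+p_2-p_3-p_4&=2w_2.
\end{align*}
The other cases follow by permuting $2,3,4$ and by changing all the signs.
\end{proof}

\begin{proposition}\label{alt}
No subloop of $G$ is isomorphic to $\Alt_4$.
\end{proposition}

\begin{proof}
Suppose that $\Alt_4$ is realized. Let $V$ be its normal four-group, let $g$ be an element of order three, and put $V_j=Vg^j$ for $j\in\bZ/3$. We first construct a cubic containing all the $b_x$, all the $c_x$, and the $a_v$ with $v\in V$.

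Let $A_j,B_j,C_j$ be the products of the forms $a_x,b_x,c_x$ over $x\in V_j$. The points indexed by $V_i,V_j,V_{i+j}$ form a net of order four. By Lemma \ref{pencil} for that net, there is a linear relation among $A_i,B_j,C_{i+j}$ with three non-zero coefficients. So the span of $A_0,B_0,B_1$ contains $C_0$ and $C_1$. It then contains $A_1$ (use $B_0,C_1$), and then $B_2$ (use $A_1,C_0$). Thus
\begin{equation}\label{span}
B_2\in kA_0+kB_0+kB_1.
\end{equation}

Fix forms $\ell_1,\dots,\ell_4$ representing the points $a_v$, $v\in V$. For each $j$ the points $a_v,b_{vg^j},c_{vg^j}$ realize $V$. By Lemma \ref{klein} there is $u^{(j)}\in k^4$ such that the vectors $\sum_i\pm u^{(j)}_i\ell_i$ represent the points $b_x$ (even signs) and $c_x$ (odd signs) with $x\in V_j$. In particular the $\ell_i$ span $k^3$. So they satisfy a single relation $\sum r_i\ell_i=0$. At most one $r_i$ is zero, because the points $a_v$ are distinct.

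For $u\in k^4$ consider, in $k[y_1,\dots,y_4]$, the product $P_u$ of the four forms $u_1y_1\pm u_2y_2\pm u_3y_3\pm u_4y_4$ with an even number of minus signs:
\[
P_u=\sum_i u_i^4y_i^4-2\sum_{i<l}u_i^2u_l^2y_i^2y_l^2+8u_1u_2u_3u_4\,y_1y_2y_3y_4.
\]
The substitution $y_i\mapsto\ell_i$ takes $P_{u^{(j)}}$ to $B_j$ and $y_1y_2y_3y_4$ to $A_0$, up to non-zero scalars. Its kernel is generated by $\sum r_iy_i$. So by \eqref{span} there is a quartic
\[
F=\lambda\,y_1y_2y_3y_4+\sum_j\lambda_jP_{u^{(j)}},\qquad\lambda_2\neq0,
\]
which is divisible by $\sum r_iy_i$. Since $F$ is invariant under even sign changes of the variables, it is divisible by each of the four factors of $P_r$. These are pairwise non-proportional, so $F=\mu P_r$ for some $\mu\in k$.

Let $U_j$ and $R$ be the vectors obtained by squaring the coordinates of $u^{(j)}$ and $r$. Comparing the coefficients of $y_i^4$ and $y_i^2y_l^2$ gives
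\[
\sum_j\lambda_j\,q(U_j)=\mu\,q(R)\qquad\text{for every quadratic form $q$ on $k^4$.}
\]
The four points $[U_0],[U_1],[U_2],[R]$ of $\mathbb P^3$ are distinct. Indeed $[U_j]$ determines the set of eight points $\{b_x,c_x: x\in V_j\}$, and $[U_j]=[R]$ would make one of the vectors representing them zero. So we have four distinct points which fail to impose independent conditions on quadrics. They are collinear, since otherwise each could be separated from the other three by a pair of planes.

Choose independent $\sigma,\tau\in k^4$ orthogonal to $U_0,U_1,U_2,R$, and put
\[
\Phi(t)=\Big(\sum\sigma_it_i^2\Big)\Big(\sum\tau_ir_it_i\Big)-\Big(\sum\tau_it_i^2\Big)\Big(\sum\sigma_ir_it_i\Big).
\]
The coefficient of $t_i^2t_l$ is $(\sigma_i\tau_l-\tau_i\sigma_l)r_l$. As at most one $r_l$ vanishes, $\Phi\neq0$. Since $\sum\sigma_ir_i^2=\sum\tau_ir_i^2=0$, the form $\Phi$ is unchanged when a multiple of $r$ is added to $t$. Through $t\mapsto\sum t_i\ell_i$ it therefore defines a plane cubic $\Gamma$. Now $\Phi$ vanishes at the four coordinate vectors and at all the vectors $(\pm u^{(j)}_1,\dots,\pm u^{(j)}_4)$. So $\Gamma$ is the cubic we wanted.

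The points $a'_x=b_{x^{-1}}$, $b'_x=a_{x^{-1}}$, $c'_x=c_{x^{-1}}$ also realize $\Alt_4$. Hence there is a cubic $\Gamma'$ containing all the $a_x$, all the $c_x$, and the $b_v$ with $v\in V$. The subgroup $V$ lies on both cubics, so $\Gamma=\Gamma'$ by Lemma \ref{cubic}(1). Then $\Alt_4$ lies on a cubic, and by Lemma \ref{cubic}(3) it is abelian, a contradiction.
\end{proof}

\section{The statement.}\label{S:statement}

In this section and the next two, $G$ is diassociative. We collect what is now known about two of its elements.

\begin{lemma}\label{pairs}
Let $x,y\in G$. The group $\gen{x,y}$ is abelian, non-abelian dihedral, or isomorphic to $Q_8$. Moreover:
\begin{enumerate}
\item if it is abelian, has order at least four, and contains an element of order at least three, then it lies on a cubic;
\item if it is non-abelian dihedral and $x$ has order at least three, then $y$ has order two and the net of $\gen x$ is triangular;
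\item if $x$ and $y$ have order at least three and do not commute, then $\gen{x,y}\simeq Q_8$.
\end{enumerate}
\end{lemma}

\begin{proof}
The groups $\Sym_4$ and $\Alt_5$ contain $\Alt_4$. So the first assertion and (1) follow from Theorem \ref{KNP} and Proposition \ref{alt}. In (2), $x$ is a rotation, so $y$ is a reflection and $\gen x$ is the whole rotation subgroup. Remark \ref{tetra} then applies. Part (3) follows from (2) and the first assertion.
\end{proof}

As in \cite{KN}, we organize the proof around an element of maximal order.

\begin{notations}
Let $d$ be the largest order of an element of $G$. For $u\in G$ let $Z(u)$ be the set of elements commuting with $u$. It is not clear a priori that $Z(u)$ is a subloop. If $u$ has order $d$ and $y\in Z(u)$, then $\gen{u,y}$ is an abelian group of exponent $d$.
\end{notations}

By Theorem \ref{KNP} and Proposition \ref{alt}, Theorem \ref{Thm} reduces to the following.

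\begin{theorem}\label{Thm2}
The loop $G$ is a group.
\end{theorem}

There are two parts in the proof.
\begin{enumerate}
\item \emph{(Commuting elements.)} We describe $Z(u)$ when $u$ has order $d\geq3$. This uses the geometry of cubics.
\item \emph{(Non-commuting elements.)} We show that a subgroup $Q_8$, or a non-abelian dihedral subgroup $\gen{u,z}$, is the whole of $G$. This uses Proposition \ref{unique}, which also settles the case $d=2$.
\end{enumerate}

\section{The proof (commuting elements).}

\begin{proposition}\label{centralizer}
If $u$ has order $d\geq4$, then $Z(u)$ is an abelian group.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the unique cubic on which $\gen u$ lies, and let $\varphi$ be as in Lemma \ref{cubic}. For $y\in Z(u)$ the group $\gen{u,y}$ lies on a cubic, which must be $\Gamma$. So $\varphi$ is defined and injective on $Z(u)$, and takes it into the $d$-torsion subgroup $J$ of $\Pic\Gamma$. Since $\varphi(u)$ has order $d$, the quotient $J/\gen{\varphi(u)}$ is cyclic of order dividing $d$ (Remark \ref{torsion}). Write $\psi(x)$ for the class of $\varphi(x)$ in this quotient.

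Choose $y\in Z(u)$ such that the order of $\psi(y)$ is as large as possible. We claim that $\psi(z)\in\gen{\psi(y)}$ for every $z\in Z(u)$. Granting this, $\varphi(z)\in\varphi(\gen{u,y})$. By injectivity $Z(u)=\gen{u,y}$, and we are done.

Suppose the claim fails for $z$. Then $\psi(y)$ and $\psi(z)$ generate a cyclic group whose order $e$ is larger than the order of each of them. So $e$ is not a prime power, and $d\geq e\geq6$.

An element of maximal order in a finite abelian group generates a direct factor. Hence $\gen{u,y}=\gen u\times\gen{y_0}$ for some $y_0$. The element $y'=uy_0$ has order $d$, and $\gen{\psi(y')}=\gen{\psi(y)}$. Define $z'$ from $z$ in the same way.

By Lemma \ref{pairs}, $\gen{y',z'}$ is abelian and lies on a cubic. This cubic is $\Gamma$, since $\gen{y'}$ lies on both. So $\varphi$ is a homomorphism from $\gen{y',z'}$ to $J$, and there is $t\in\gen{y',z'}$ such that $\psi(t)$ has order $e$. The order of $t$ is at least six, so $t\in Z(u)$ by Lemma \ref{pairs}(3). This contradicts the choice of $y$.
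\end{proof}

For $d=3$ the net of $\gen u$ does not determine a cubic, but it does determine a projectivity.

\begin{proposition}\label{three}
If $x^3=1$ for every $x\in G$, then $G$ is a group.
\end{proposition}

\begin{proof}
We may assume $n>3$. By Lemma \ref{pairs}, any two elements belong to a subgroup $H\simeq(\bZ/3)^2$. Such a subgroup lies on a cubic $\Gamma_H$, which is smooth by Remark \ref{torsion}.

Let $x\in H$. Since $3\varphi(x)=0$, the translation of $\Gamma_H$ by $\varphi(x)$ preserves the class of a line. So it is induced by a projectivity $T_{x,H}$ of $\Ptw$. By Lemma \ref{cubic},
\[
T_{x,H}(a_g)=a_{xg},\qquad T_{x,H}(b_g)=b_{xg}\qquad(g\in H).
\]
If $x=1$ this is the identity. If $x\neq1$, no three of the points $a_1,a_x,b_1,b_x$ are collinear, and their images do not depend on $H$. So $T_{x,H}=T_x$ depends only on $x$. Letting $H$ vary, we get $T_x(a_g)=a_{xg}$ for \emph{every} $g\in G$.

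Given $x$ and $y$, choose $H$ containing both. The projectivities $T_xT_y$ and $T_{xy}$ agree on $\Gamma_H$, so they are equal. Applying them to $a_g$ gives $x(yg)=(xy)g$ for all $g\in G$.
\end{proof}

\begin{lemma}\label{triangular}
If $u$ has order $d\geq3$ and the net of $\gen u$ is triangular, then $Z(u)=\gen u$.
\end{lemma}

\begin{proof}
Suppose $y\in Z(u)\setminus\gen u$. The abelian group $H=\gen{u,y}$ has exponent $d$ and order greater than $d$, so it is not cyclic. Hence it lies on a smooth cubic $\Gamma$. The $d$ points $a_x$ with $x\in\gen u$ are collinear, so $d=3$ and $H\simeq(\bZ/3)^2$. The class of a line is
\[
\eta=[a_1]+[a_u]+[a_{u^2}]=3[a_1]+3\varphi(u)=3[a_1].
\]
Thus $3[a_x]=\eta$ for all $x\in H$, and the nine points $a_x$ are flexes of $\Gamma$. The same argument applies to the nine points $b_x$. But $\Gamma$ has only nine flexes.
\end{proof}

\section{The proof (non-commuting elements).}

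\begin{lemma}\label{squares}
Assume that $G$ contains a subgroup $Q\simeq Q_8$, and let $\varepsilon$ be the element of order two of $Q$. Then $x^2=\varepsilon$ for every $x\in G\setminus\{1,\varepsilon\}$.
\end{lemma}

\begin{proof}
If $d\geq5$, an element of order $d$ commutes with the two generators of $Q$, by Lemma \ref{pairs}(3). This contradicts Proposition \ref{centralizer}, so $d=4$. The same argument excludes an element of order four whose square is not $\varepsilon$. An element of order three would commute with a generator of $Q$ and produce an element of order twelve.

It remains to exclude an element $x\neq\varepsilon$ of order two. For $g\in Q$ of order four, the group $\gen{g,x}$ has at least two elements of order two. So it is abelian or non-abelian dihedral. Among the three cyclic subgroups of order four of $Q$, there are two, $\gen g$ and $\gen{g'}$, for which the same alternative holds.

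Suppose that $\gen{g,x}$ and $\gen{g',x}$ are abelian. Each lies on a cubic, and both contain the four-group $\gen{\varepsilon,x}$. So they lie on the same cubic $\Gamma$. We have $2\varphi(g)=\varphi(\varepsilon)=2\varphi(g')$, and $\varphi(\gen{\varepsilon,x})$ is the whole $2$-torsion of $\Pic\Gamma$. Therefore $\varphi(g')\in\varphi(\gen{g,x})$. By Lemma \ref{cubic}(2), $g'\in\gen{g,x}$. This is impossible, since $g$ and $g'$ do not commute.

Suppose that both groups are non-abelian dihedral. Then the nets of $\gen g$ and $\gen{g'}$ are triangular. So both subgroups lie on the cubic $\Gamma$ formed by the lines $a_1a_\varepsilon$, $b_1b_\varepsilon$ and $c_1c_\varepsilon$. As $\Gamma$ is singular, $\Pic\Gamma$ has at most one subgroup of order four. Hence $\varphi(\gen g)=\varphi(\gen{g'})$, and so $\gen g=\gen{g'}$, again a contradiction.
\end{proof}

\begin{proposition}\label{quaternion}
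If $G$ contains a subgroup $Q\simeq Q_8$, then $G=Q$.
\end{proposition}

\begin{proof}
Let $N=\{1,\varepsilon\}$. By Lemma \ref{squares}, the doubles of $N$ are the cyclic groups $\gen x$ with $x\notin N$. Two distinct doubles generate a non-cyclic group of exponent four with only one element of order two. By Lemma \ref{pairs} this group is isomorphic to $Q_8$, which is the union of three doubles of $N$. So any two distinct doubles of $N$ are compatible.

If $G\neq Q$, some double is not contained in $Q$, while three doubles are. This contradicts Proposition \ref{unique} with $D=Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
We may assume $n>2$. If $d=2$, two distinct elements of order two generate a four-group $D$, and $G=D$ by Corollary \ref{invol}.

Let $d\geq3$, and let $u$ have order $d$. By Proposition \ref{quaternion} we may assume that $G$ has no subgroup isomorphic to $Q_8$.

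Suppose $Z(u)=G$. If $d\geq4$, we conclude by Proposition \ref{centralizer}. If $d=3$, there is no element of order two, since its product with $u$ would have order six. We then conclude by Proposition \ref{three}.

Suppose $Z(u)\neq G$. For every $z\notin Z(u)$ the group $\gen{u,z}$ is non-abelian dihedral. By Lemma \ref{pairs}(2), $z$ has order two and the net of $\gen u$ is triangular. By Lemma \ref{triangular}, $Z(u)=\gen u$. Fix such a $z$ and put $D=\gen{u,z}$. Every element of $G\setminus D$ has order two, and $D$ contains at least three elements of order two. By Corollary \ref{invol}, $G=D$.
\end{proof}

This completes the proof of Theorem \ref{Thm}.

\section{Quotients of arbitrary nets.}\label{S:quot}

We now drop the assumption that $G$ is diassociative, and keep the assumption on the characteristic. Recall that a Steiner loop is a diassociative loop in which $x^2=1$ for all $x$.

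\begin{proposition}\label{quot}
If there is a homomorphism from $G$ onto a Steiner loop $S$, then $|S|\leq4$.
\end{proposition}

\begin{proof}
Let $N$ be the kernel. Its doubles are the preimages of the subgroups of order two of $S$, and any two distinct doubles are compatible. If $|S|>4$, the preimage $D$ of a four-group in $S$ contains three doubles and misses some others. This contradicts Proposition \ref{unique}.
\end{proof}

\begin{corollary}
A $3$-net of even order $n$ has at most twelve subnets of order $n/2$.
\end{corollary}

\begin{proof}
Let $G$ be a loop realized by the net. A subnet of order $n/2$ is given by subsets $X,Y,W\subset G$ with $n/2$ elements such that $XY=W$. Denote complements by a bar. Since multiplications are bijective, $X\bar Y=\bar XY=\bar W$ and $\bar X\bar Y=W$. So these subnets come in families of four. In exactly one member of a family all three subsets contain $1$. They are then equal, and they form the kernel of a homomorphism of $G$ onto $\bZ/2$, which determines the family.

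By Proposition \ref{quot}, $(\bZ/2)^3$ is not a quotient of $G$. So there are at most three such homomorphisms.
\end{proof}

The bound is attained whenever $4$ divides $n$, by the nets on a smooth cubic which realize $\bZ/2\times\bZ/(n/2)$.

\end{document}
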